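\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
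\numberwithin{equation}{section}

\title[Group-like fusion in any signature and characteristic]{Cyclic orbifolds of lattice vertex algebras having group-like fusion in arbitrary signature and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_L$ be the vertex algebra of a nondegenerate even lattice $L$ of any signature over an algebraically closed field $F$ of any characteristic, and let $\hat g$ be a lift of $g\in O(L)$. We prove that $V_L^{\hat g}$ is regular if and only if $\hat g$ has finite order $n$ and $n\det L\neq 0$ in $F$. We also prove that it has group-like fusion if and only if, in addition, $g$ acts trivially on $L^*/L$ and the coinvariant lattice $L_g$ is positive definite. This extends a theorem of Lam for positive definite lattices over $\C$. As an application, the moonshine module has a regular holomorphic reduction in every characteristic.
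\end{abstract}
\maketitle

\section{Introduction}

Orbifolds whose irreducible modules are all simple currents are the building blocks of the holomorphic vertex operator algebras (VOAs) of central charge $24$. Van Ekeren, M\"oller and Scheithauer \cite{EMS} showed that cyclic orbifolds of holomorphic VOAs have this property, which is called \emph{group-like fusion}. Lam \cite{La} then considered a positive definite even lattice $L$ and a finite order lift $\hat g$ of $g\in O(L)$. He proved that the complex VOA $V_L^{\hat g}$ has group-like fusion exactly when $(1-g)L^*<L$.

Much more is now known for positive definite lattices over $\C$. The modules and module categories of lattice orbifolds are studied in \cite{BEKT,GLM}. Gannon and Riesen \cite{GR} treat finite groups fixing all irreducible modules of a VOA with group-like fusion. Riesen \cite{Ri} has extended the regularity theorem of \cite{Mi,CM} to all finite groups.

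Lattice vertex algebras, however, are defined over $\Z$ and in every signature \cite{Bo}. In this generality characters, quantum dimensions and modular tensor categories are not available, and much less is known. For indefinite $L$ over $\C$, the case $g=-1$ was studied by Yamskulna \cite{Ya} and by Tanabe \cite{Ta}, who classified the irreducible weak $V_L^+$-modules. In positive characteristic, $V_L$ itself was studied by Mu \cite{Mu}, and framed VOAs were shown to be rational in characteristic $\neq 2,7$ in \cite{DLR}.

In this article we remove from Lam's theorem the hypotheses on the signature, the characteristic and the order. All modules are weak modules. A vertex algebra is \emph{regular} if all its modules are completely reducible and it has finitely many irreducible modules.

\begin{main}
Let $F$ be an algebraically closed field and $L$ a nondegenerate even lattice. Let $V_L$ be the lattice vertex algebra over $F$ and $\hat g$ any lift of $g\in O(L)$. Consider the following conditions:
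\begin{itemize}
\item[(i)] $\hat g$ has finite order $n$, and $n\det L\ne 0$ in $F$;
\item[(ii)] $(1-g)L^*<L$;
\item[(iii)] the coinvariant lattice $L_g$ is positive definite.
\end{itemize}
Then $V_L^{\hat g}$ is regular if and only if {\rm (i)} holds. It has group-like fusion if and only if {\rm (i), (ii)} and {\rm (iii)} hold, and then its fusion group has order $n^2|\det L|$.
\end{main}

Thus Lam's criterion survives in every characteristic in which the orbifold is regular, but it is false for indefinite lattices. When (i) holds and (iii) fails, there is an irreducible module $M$ such that every intertwining operator defined on $M\otimes M$ vanishes (Lemma \ref{vanish}).

The proof has three parts. First we determine the twisted $V_L$-modules over $F$; over $\C$ this is due to \cite{Le,DL2,BK}. Next we show that every $V_L^{\hat g}$-module extends to a sum of twisted $V_L$-modules. Here we borrow two devices from \cite{Ri}: moving a cluster of fields of total degree zero, and inserting auxiliary fields which fuse to the vacuum. The bounds in \cite{Ri} come from a nonnegative grading, and we replace them by a recursion for pole orders (Lemma \ref{bounded}). Finally we construct the required intertwining operators by reduction from $\C$, using Lam's theorem as an input. Integral forms of orbifold extensions were constructed earlier by Carnahan \cite{Ca}; we obtain the ones we need from a multiplicative norm.

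Section 2 contains definitions and a lemma on symmetric functions. Section 3 describes the twisted modules, and Section 4 proves the extension theorem. The Main Theorem is proved in Section 5. Lorentzian lattices and the moonshine module are discussed in Section 6.

\section{Preliminary}

Throughout, $F$ is algebraically closed of characteristic $p\ge 0$. If the denominator of $r\in\Q$ is nonzero in $F$, the binomial series $(1+y)^r$ is defined over $F$. Distinct such series are linearly independent.

\subsection{Even lattices}
A \emph{lattice} is a free abelian group of finite rank with a nondegenerate symmetric bilinear form $(\cdot|\cdot)$ of any signature. We write $L^*$ for the dual lattice, $L^g$ for the fixed point sublattice of $g\in O(L)$, and $L_g$ for the sublattice orthogonal to $L^g$. The zero lattice counts as positive definite.

\subsection{Twisted modules and fusion rules}
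Let $V$ be a vertex algebra over $F$, with translation operators $D^{(k)}v=v_{(-k-1)}\1$. Let $h$ be an automorphism with $h^n=1$, where $n\neq0$ in $F$, and fix a primitive $n$-th root of unity $\zeta$. An \emph{$h$-twisted module} is a space $M$ with a linear map $Y(\cdot,x):V\to\Hom(M,M((x^{1/n})))$ subject to the following axioms. We have $Y(\1,x)=1$, and $Y(hv,x)$ is obtained from $Y(v,x)$ by $x^{1/n}\mapsto\zeta x^{1/n}$. For $u,v\in V$ and large $N$, we have $(x_1-x_2)^N[Y(u,x_1),Y(v,x_2)]=0$ and
\begin{equation}\label{assoc}
\bigl((x_1-x_2)^NY(u,x_1)Y(v,x_2)\bigr)\big|_{x_1=x_2+x_0}=x_0^NY(Y(u,x_0)v,x_2).
\end{equation}
These axioms are equivalent to the twisted Jacobi identity (cf.\ \cite{Li}). No grading is assumed.

For subspaces $U\subset V$ and $M'\subset M$, let $U\cdot M'$ be the span of the coefficients of all $Y(u,x)m$ with $u\in U$, $m\in M'$. By \eqref{assoc},
\begin{equation}\label{dot}
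U\cdot(U'\cdot M')=(U\cdot U')\cdot M'.
\end{equation}

For $V$-modules $M_1,M_2,M_3$, let $\cI\binom{M_3}{M_1\,M_2}$ be the $F((z))$-space of linear maps $\cY:M_1\otimes M_2\to M_3((z))$ satisfying the Jacobi identity for intertwining operators. Its dimension is the \emph{fusion rule} $N_{M_1M_2}^{M_3}$. If $M_1,M_2$ are irreducible and $\cY\ne0$, then $\cY$ \emph{has no zero divisors}: $\cY(m_1,z)m_2\neq0$ for nonzero $m_1,m_2$. This is \cite[Proposition 11.9]{DL1}, whose proof uses only the Jacobi identity.

\begin{remark}
Over $\C$, suppose that each $M_i$ is graded by $L(0)$ with weights in one coset of $\Z$. Then the homogeneous components of $\cY$, multiplied by suitable powers of $z$, are intertwining operators in the usual sense, and conversely. So $N_{M_1M_2}^{M_3}$ is the usual fusion rule. Our definition avoids the $L(-1)$-derivative property.
\end{remark}

\begin{definition}
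An irreducible module $M_1$ is a \emph{simple current} if $\sum_{M_3}N_{M_1M_2}^{M_3}=1$ for every irreducible $M_2$, the sum being over irreducible modules. We say that $V$ has \emph{group-like fusion} if it is regular and all its irreducible modules are simple currents.
\end{definition}

\subsection{Supersymmetric series}
Let $u=1+\sum_{i\ge1}u_ix^i$ and $u'=1+\sum_{i\ge1}u'_ix^i$, where $u_i$ and $u'_i$ are variables of degree $i$ and $-i$. Write $N[[u]]$ for the completion of $N[u_1,u_2,\dots]$ by degree.

\begin{lemma}\label{susy}
Let $N$ be a vector space and $r\ge 0$. For each $k\geq0$, let $\Phi_k$ be an $N$-valued Laurent series in $s_1,\dots,s_k,t_1,\dots,t_k$ with all exponents $\ge -r$. Suppose that $\Phi_k$ is symmetric in the $s_l$ and in the $t_l$, and that $\Phi_k|_{s_k=t_k}=\Phi_{k-1}$. Then there is a unique $\Phi\in N[[u]][u'_1,u'_2,\dots,\tau^{\pm1}]$ which specializes to every $\Phi_k$ under
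\[
u=\prod_l\frac{1-t_lx}{1-s_lx},\qquad u'=\prod_l\frac{1-x/t_l}{1-x/s_l},\qquad \tau=\prod_l\frac{s_l}{t_l}.
\]
\end{lemma}

\begin{proof}
For large $k$, the value of $\tau$ and any finitely many coefficients of $u$ and $u'$ can be prescribed freely. This gives uniqueness.

Let $\psi(s)=\sum\psi_is^i$ and $\psi^*(t)=\sum\psi_i^*t^i$ be charged free fermions, with $\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{i+j,-1}$. Put $C_k=\det(1/(s_i-t_j))$. The function $C_k\Phi_k$ is alternating in each set of variables, and has residue $C_{k-1}\Phi_{k-1}$ at $s_k=t_k$. Its expansions in the various orders of the variables therefore define a linear map $\ell$ from the Clifford algebra to $N$, zero in nonzero charge, with
\[
\ell(\psi(s_1)\psi^*(t_1)\cdots\psi(s_k)\psi^*(t_k))=C_k\Phi_k .
\]
The map $\ell$ kills the left ideal generated by the $\psi_i,\psi_i^*$ with $i<-r$. The modes with $-r\le i<r$ generate a matrix algebra, so the quotient by this ideal is a finite direct sum of Fock modules. The boson--fermion correspondence holds over $\Z$. It says that the displayed product acts on a Fock module as $C_k\Gamma_-(u)\Gamma_+(u')\tau^Q$, where $Q$ is the charge and $\Gamma_-,\Gamma_+$ are the creation and annihilation series. Take $\Phi=\ell(\Gamma_-(u)\Gamma_+(u')\tau^Q\cdot1)$.
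\end{proof}

\section{Lattice vertex algebras, automorphisms and twisted modules}

\subsection{Lattice vertex algebras and lifts}
Let $L$ be an even lattice and $\Z\{L\}$ its twisted group ring. Let $\cS_\Z$ be the ring generated by the coefficients of the series $E_\alpha(x)=\exp(\sum_{j>0}\alpha(-j)x^j/j)$, $\alpha\in L$. It is a polynomial ring on the coefficients belonging to a basis of $L$. The subring of the complex lattice vertex algebra generated by the $e^\alpha$ is $V_{L,\Z}=\cS_\Z\otimes\Z\{L\}$ \cite{Bo,Mc}. Put $V_{L,R}=R\otimes V_{L,\Z}$, $V_L=V_{L,F}$ and $\cS=F\otimes\cS_\Z$.

A \emph{lift} of $g\in O(L)$ is an automorphism with $\hat g(e^\alpha)\in F^\times e^{g\alpha}$ for all $\alpha$. It sends $E_\alpha$ to $E_{g\alpha}$. The lifts of the identity are the characters of $L$.

\emph{For the rest of this section, $\det L\neq0$ in $F$.} Suppose that the denominator of $\lambda\in\Q\otimes L$ is nonzero in $F$. Then $E_\lambda(x)$ is defined over $F$ by the binomial series, and the usual formulas \cite{DL1} define a twisted module $V_{\lambda+L}$. It is untwisted if $\lambda\in L^*$. The same formulas give nonzero elements of $\cI\binom{V_{\lambda+\mu+L}}{V_{\lambda+L}\ V_{\mu+L}}$ for $\lambda,\mu\in L^*$.

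The ring $\cS$ is a graded Hopf algebra in which the $E_\alpha(x)$ are group-like. The Hopf pairing
\begin{equation}\label{hall}
\langle E_\alpha(x),E_\beta(y)\rangle=(1-xy)^{(\alpha|\beta)}
\end{equation}
is perfect. Indeed, a basis of $L$ and the negative of its dual basis identify it with a tensor power of the Hall pairing on symmetric functions.

\subsection{Twisted modules}
Let $h$ be a lift with $h^n=1$ and $n\ne0$ in $F$. We denote the underlying isometry by $h$ as well, and the orthogonal projection onto $\Q\otimes L^h$ by $\pi$. Put $t=x^{1/n}$ and
\begin{gather*}
X(e^\alpha,t)=x^{(\alpha|\alpha)/2}Y(e^\alpha,x),\qquad
P_{\alpha\beta}(s,t)=\prod_{i=0}^{n-1}(1-\zeta^{-i}t/s)^{(\alpha|h^i\beta)},\\
\kappa(\alpha,\beta)=n^{(\alpha|\beta)}\prod_{i=1}^{n-1}(1-\zeta^{-i})^{-(\alpha|h^i\beta)}.
\end{gather*}

Let $\cF$ and $\cF'$ be the quotients of $\cS$ by the relations $E_{h\alpha}(x)=E_\alpha(\zeta x)$ and $E_{h\alpha}(x)=E_\alpha(\zeta^{-1}x)$, respectively. Multiplication by $n$ is invertible on the group scheme $\operatorname{Spec}\cS$. So the averaging idempotents of the automorphisms $E_\alpha(x)\mapsto E_{h\alpha}(\zeta^{\mp1}x)$ split off $\cF$ and $\cF'$ as tensor factors of $\cS$. These idempotents are adjoint for \eqref{hall}, and $P$ is \eqref{hall} composed with $n$ times one of them. Hence $P$ is a perfect pairing between $\cF'$ and $\cF$.

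Let $E^-_\alpha(t)$ act on $\cF$ as multiplication by $E_\alpha(t)$. Let $E^+_\alpha(s)$ be the annihilation series determined by $E^+_\alpha(s)1=1$ and
\begin{equation}\label{heis}
E_\alpha^+(s)E^-_\beta(t)=P_{\alpha\beta}(s,t)E^-_\beta(t)E^+_\alpha(s).
\end{equation}

\begin{proposition}\label{structure}
Every $h$-twisted $V_L$-module is canonically of the form $M=\cF\otimes\Omega$, where $\Omega=\bigoplus_{\mu\in\Q\otimes L^h}\Omega_\mu$ and
\begin{equation}\label{factor}
X(e^\alpha,t)=E^-_\alpha(t)E^+_\alpha(t)U(e^\alpha)t^{H_\alpha}.
\end{equation}
Here $H_\alpha$ is the integer $n(\mu|\alpha)+\frac n2(\pi\alpha|\alpha)$ on $\Omega_\mu$. The operator $U(e^\alpha)$ maps $\Omega_\mu$ to $\Omega_{\mu+\pi\alpha}$, and
\begin{equation}\label{Urel}
U(e^\alpha)U(e^\beta)=\kappa(\alpha,\beta)U(e^\alpha e^\beta),\qquad U(he^\alpha)=U(e^\alpha)\zeta^{H_\alpha}.
\end{equation}
Submodules and homomorphisms correspond to those of the graded spaces $\Omega$ with their operators $U(e^\alpha)$.
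\end{proposition}

\begin{proof}
In characteristic $p$ the Heisenberg modes cannot be exponentiated, so we extract $E^\pm$ from products of vertex operators.

We have $Y(e^\alpha,x)e^\beta=x^{(\alpha|\beta)}(e^\alpha e^\beta+O(x))$. By \eqref{assoc}, the order of $X(e^\alpha,s)X(e^\beta,t)$ along $s=\zeta^{-i}t$ is thus at least $(\alpha|h^i\beta)$. Hence
\[
\no{X(e^{\alpha_1},t_1)\cdots X(e^{\alpha_k},t_k)}=\prod_{i<j}P_{\alpha_i\alpha_j}(t_i,t_j)^{-1}\cdot X(e^{\alpha_1},t_1)\cdots X(e^{\alpha_k},t_k)
\]
maps $M$ to $M[[t_1,\dots,t_k]][t_1^{-1},\dots,t_k^{-1}]$. Locality and \eqref{assoc} give
\begin{equation}\label{exch}
\begin{split}
\no{X(e^\alpha,s)X(e^\beta,t)}&=\prod_i(-\zeta^is/t)^{(\alpha|h^i\beta)}\,\no{X(e^\beta,t)X(e^\alpha,s)},\\
\no{X(e^\alpha,t)X(e^\beta,t)}&=\kappa(\alpha,\beta)X(e^\alpha e^\beta,t),
\end{split}
\end{equation}
and likewise for adjacent factors of longer products. For $\beta=\pm\alpha$, the factor in the first line is $(s/t)^{\pm c}$ with $c=n(\pi\alpha|\alpha)$. It follows that, for $m\in M$, the series
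\[
\kappa(\alpha,\alpha)^k\,\no{\prod_{l=1}^kX(e^\alpha,s_l)X((e^\alpha)^{-1},t_l)}\,m
\]
satisfy the hypotheses of Lemma \ref{susy}. The uniform bound on the poles is seen by moving a field to the right end. We obtain operators $B_\alpha(u,u',\tau)$.

By the uniqueness in Lemma \ref{susy}, identities between these products remain true for independent $u,u',\tau$. Thus
\begin{align*}
B_\alpha(u,u',\tau)B_\alpha(v,v',\sigma)&=\Pi(u',v)B_\alpha(uv,u'v',\tau\sigma),\\
\Pi_1(u',t)^{-1}B_\alpha(u,u',\tau)X(e^\beta,t)&=\tau^{n(\pi\alpha|\beta)}\Pi_2(t,u)^{-1}X(e^\beta,t)B_\alpha(u,u',\tau).
\end{align*}
Each $\Pi$ is the product of the factors $P^{\pm1}$ linking the two operators. It depends only on the indicated arguments, and equals $1$ when one of the series is $1$.

By the first identity, $B_\alpha(u,u',\tau)=B_\alpha(u,1,1)B_\alpha(1,u',1)B_\alpha(1,1,\tau)$, and each factor is multiplicative in its argument. Define operators on $M$ by
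\[
E^-_\alpha(t)=B_\alpha\bigl(\tfrac1{1-tx},1,1\bigr),\quad E^+_\alpha(t)=B_\alpha\bigl(1,\tfrac1{1-x/t},1\bigr),\quad \tau^{H_\alpha-c}=B_\alpha(1,1,\tau),
\]
so that $H_\alpha$ is a $\Z$-grading. The second identity gives
\begin{align*}
E^+_\alpha(s)X(e^\beta,t)&=P_{\alpha\beta}(s,t)X(e^\beta,t)E^+_\alpha(s),\\
X(e^\beta,t)E^-_\alpha(s)&=P_{\beta\alpha}(t,s)E^-_\alpha(s)X(e^\beta,t),
\end{align*}
and shows that $X(e^\beta,t)$ raises $H_\alpha$ by $n(\pi\alpha|\beta)$. Apply these relations to the products defining $B_\beta$. We obtain \eqref{heis}, and all other pairs among the $E^\pm$ and $H$ commute.

Contracting the last two factors of $\no{X(e^\alpha,s)X((e^\alpha)^{-1},t)X(e^\alpha,t)}$ by \eqref{exch} gives
\[
X(e^\alpha,s)=E^-_\alpha(s)E^-_\alpha(t)^{-1}X(e^\alpha,t)E^+_\alpha(t)^{-1}E^+_\alpha(s)(s/t)^{H_\alpha}.
\]
So \eqref{factor} holds with $U(e^\alpha)$ independent of $t$, and $U(e^\alpha)$ commutes with all $E^\pm_\beta$. Now compute $B_{\alpha+\beta}$ from the second line of \eqref{exch}, and $B_{h\alpha}$ from $X(he^\alpha,t)=X(e^\alpha,\zeta t)$. Uniqueness gives
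\begin{gather*}
E^\pm_{\alpha+\beta}=E^\pm_\alpha E^\pm_\beta,\qquad E^\pm_{h\alpha}(t)=E^\pm_\alpha(\zeta t),\\
H_{\alpha+\beta}=H_\alpha+H_\beta+n(\pi\alpha|\beta),\qquad H_{h\alpha}=H_\alpha,
\end{gather*}
and then \eqref{Urel}.

Thus $\cF$ and $\cF'$ act on $M$. The action of $\cF'$ is locally nilpotent, since $B_\alpha(1,u',1)m$ is a polynomial. As $P$ is perfect, \eqref{heis} makes $M$ a Hopf module over $\cF$. By the fundamental theorem of Hopf modules, $M=\cF\otimes\Omega$, where $\Omega$ is the space fixed by all $E^+_\alpha$. The last assertion holds because the construction is functorial and the $e^\alpha$ generate $V_L$.
\end{proof}

\begin{corollary}\label{twss}
All $h$-twisted $V_L$-modules are completely reducible. There are finitely many irreducible ones, and each has endomorphism ring $F$ and finite dimensional spaces $\Omega_\mu$. For $h=1$ they are the $V_{\lambda+L}$ with $\lambda+L\in L^*/L$. In particular, $V_L$ is simple.
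\end{corollary}

\begin{proof}
The weights $\mu$ lie in $\frac1{2n}L^*$, hence in finitely many cosets of $\pi L$. The part of $\Omega$ in one coset is determined by one space $\Omega_\mu$ with the operators $U(e^\alpha)$, $\alpha\in L_h$. By \eqref{Urel} these are prescribed scalars for $\alpha\in(1-h)L$. So $\Omega_\mu$ is a module over a twisted group algebra of $L_h/(1-h)L$, a finite group killed by $n$. Now apply Maschke's theorem.
\end{proof}

\subsection{Reduction from $\C$}\label{reduction}
Fix a non-archimedean absolute value on $\C$ with value group $\R_{>0}$ and with residue field the algebraic closure of the prime field of $F$. To get one, start from the $p$-adic or trivial absolute value on $\Q$, give suitable independent values to a transcendence basis, and extend. Let $\cO$ be the valuation ring and fix an embedding of its residue field in $F$. A \emph{form} of a module is the $\cO$-span of a homogeneous basis, stable under the $\cO$-form of the vertex algebra. Its \emph{reduction} is its tensor product with $F$.

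Let $h$ be as above. The coefficient of $e^{h\alpha}$ in $he^\alpha$ defines a homomorphism $c$ from $L$ to the $\Q$-vector space $F^\times/(\text{roots of unity})$, with $\sum_i c\circ h^i=0$. So after conjugating by a character, we may assume that these coefficients are roots of unity. Then $h$ is the reduction of a finite order lift on $V_{L,\cO}$. Taking the prime-to-$p$ part, we get one of the same order as $h$, which we denote by the same letter.

\begin{proposition}\label{lift}
Every irreducible $h$-twisted $V_{L,\C}$-module has a form with irreducible reduction. Irreducible $h$-twisted $V_L$-modules exist, and all of them arise in this way.
\end{proposition}

\begin{proof}
The constants in \eqref{Urel} are units of $\cO$, and $P_{\alpha\beta}$ has coefficients in $\cO$. Let $\Omega_\cO$ be generated by one nonzero vector of some $\Omega_\mu$ under the $U(e^\alpha)$. Then $\cF_\cO\otimes\Omega_\cO$ is a form. An irreducible projective representation of a finite group of order invertible in $F$ has irreducible reduction. This proves the first assertion. Twisted modules exist over $\C$ by \cite{Le,DL2} and \cite[Proposition 5.4]{Li}, so they exist over $F$.

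Let $M$ be such a reduction and $M'$ any irreducible $h$-twisted module. Choose weights $\mu$ of $M$ and $\mu'$ of $M'$, and put $\delta=\mu'-\mu$. Then $n(\delta|L)\subset\Z$, and $(\delta|L^h)\subset\Z$ by \eqref{Urel}. Hence there is a finite order character $\eta$ of $L$ with $\eta(h\alpha)=\eta(\alpha)\zeta^{n(\delta|\alpha)}$. Consider the substitution
\[
Y(e^\alpha,x)\longmapsto\eta(\alpha)x^{(\delta|\alpha)}Y(e^\alpha,x).
\]
The character $\eta$ lifts to $\C$. There the substitution is the operation of \cite[Proposition 5.4]{Li} followed by conjugation by $\eta$, and it takes $h$-twisted modules to $h$-twisted modules. So we may assume $\mu=\mu'$. Two irreducible modules over a twisted group algebra of the abelian group $L_h/(1-h)L$ differ by a character. Extend this character to $L/(1-h)L$. A second substitution, with $\delta=0$, turns $M$ into $M'$.
\end{proof}

\section{Modules for the degree zero subalgebra}

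In this section $A$ is a finite abelian group whose order $n$ is nonzero in $F$. Let $V=\bigoplus_{a\in A}V^a$ be any vertex algebra which is \emph{strongly graded}, meaning that $\1\in V^a\cdot V^{-a}$ for all $a$. Then $V^a\cdot V^b=V^{a+b}$ by \eqref{dot}. A character $\chi:A\to\frac1n\Z/\Z$ gives the automorphism acting on $V^a$ by $\zeta^{n\chi(a)}$. A twisted module is \emph{graded} if it has a compatible $A$-grading.

\begin{theorem}\label{descent}
Every $V^0$-module has a decomposition $M=\bigoplus_\chi M_\chi$ which is respected by all homomorphisms. The functor $X\mapsto X^0$ is an equivalence from graded $\chi$-twisted $V$-modules to $V^0$-modules of type $\chi$, that is, those with $M=M_\chi$.
\end{theorem}

\subsection{Products of fields}
For homogeneous $u,v\in V$, fix an even order of locality $N(u,v)=N(v,u)\ge0$. A sequence $\bv=(v_1,\dots,v_k)$ with $v_i\in V^{a_i}$ is \emph{neutral} if $\sum a_i=0$. We use the same word for sets of indices. A neutral sequence is \emph{rich} if every element of $A$ occurs at least three times among the $a_i$. For neutral $\bv$, put
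\begin{gather*}
\Delta_\bv(y)=\prod_{i<j}(y_i-y_j)^{N(v_i,v_j)},\\
W_\bv(y)=\Delta_\bv(y)Y(v_1,y_1)\cdots Y(v_k,y_k)\1\in V^0[[y_1,\dots,y_k]].
\end{gather*}
This series is symmetric in the pairs $(v_i,y_i)$. Write $\bv\bu$ for concatenation and put $\Delta_{\bv|\bu}=\Delta_{\bv\bu}/(\Delta_\bv\Delta_\bu)$. Repeated use of \eqref{assoc} gives
\begin{equation}\label{cluster}
W_{\bv\bu}(z+y,y')=\Delta_{\bv|\bu}(z+y,y')\,Y(W_\bv(y),z)W_\bu(y')
\end{equation}
in $V^0((z))[[y,y']]$.

Let $M$ be a $V^0$-module and $m\in M$. Put $x_i=z(1+y_i)$ and
\[
\cW_\bv(x)m=Y(W_\bv(zy),z)m=\sum_{j\in\Z}z^j\Phi^\bv_j(y)\in M((z))[[y]].
\]
If $M$ lies in a twisted $V$-module, this is the expansion of the series $\Delta_\bv(x)Y(v_1,x_1)\cdots Y(v_k,x_k)m$. We shall show that it is always the expansion of a series in the $x_i^{1/n}$.

\begin{lemma}\label{product}
Let $\bv,\bu$ be neutral, and put $x_i=z_1(1+y_i)$ and $x'_l=z_2(1+y'_l)$. The series
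\[
\Delta_{\bv|\bu}(x,x')\,\cW_\bv(x)\cW_\bu(x')m
\]
does not change when the two operators are interchanged. Its coefficients in $y,y'$ lie in $M[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. On putting $z_1=z_2(1+s)$, it becomes $\cW_{\bv\bu}(x,x')m$.
\end{lemma}

\begin{proof}
The coefficient of a monomial in $y,y'$ in \eqref{cluster} is a finite sum $\sum_rf_r(z)Y(w_r,z)w'_r$ with polynomials $f_r$, and it has no pole at $z=0$. The Jacobi identity on $M$ then gives $\sum_r f_r(z_1-z_2)[Y(w_r,z_1),Y(w_r',z_2)]=0$. It also shows that $\sum_r f_r(z_1-z_2)Y(w_r,z_1)Y(w_r',z_2)$, at $z_1=z_2+z$, is the vertex operator of that sum. Now rescale $y$ by $z_1$ and $y'$ by $z_2$.
\end{proof}

Fix any list of degrees with sum zero. Since $V$ is strongly graded, $\1$ is a linear combination of coefficients of finitely many $W_\bu$, where each $\bu$ has these degrees. Let $C$ bound the degrees of the monomials used. Interchange $\bu$ and $\bv$ in \eqref{cluster}, divide by $\Delta_{\bu|\bv}$, take this combination and clear denominators. This gives an identity for the $W$'s, and hence
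\begin{equation}\label{insert}
\prod_i(x_i-w)^{N_i}\,\cW_\bv(x)=\sum_\bu \mathcal D_\bu\,\cW_{\bv\bu}(x,w_1,w_2,\dots)\Big|_{w_1=w_2=\dots=w}.
\end{equation}
Here $N_i$ depends only on $v_i$ and on the chosen expression for $\1$. Each $\mathcal D_\bu$ is a combination of divided derivatives of order at most $C$ in the $w_l$, with coefficients polynomial in the $x_i-w$.

For a rich sequence of length $k$, let $\epsilon_I\in\Z^k$ be the indicator vector of a set $I$ of indices. The $\epsilon_I$ with $I$ neutral and $|I|\le3$ generate the kernel of the degree map $\Z^k\to A$. Indeed, modulo these vectors the $i$-th basis vector depends only on $a_i$, and it does so additively. In particular, they span $F^k$.

\subsection{A bound for the poles}

\begin{lemma}\label{bounded}
For every $m$ and every neutral $\bv$, we have $\Phi_j^\bv=0$ for $j\ll0$.
\end{lemma}

\begin{proof}
We use \eqref{insert} with the list containing each element of $A$ four times, so that $\bv\bu$ is rich. Let $\Sigma$ be a finite set of vectors containing the entries of the given sequence and of these $\bu$. Let $k_0\ge6n+6$ exceed the length of the given sequence. Call a neutral sequence from $\Sigma$ \emph{short} if its length is at most $k_0$. Let $e(d)\geq0$ be the largest order of a pole in $z$ among the coefficients of $y$-degree at most $d$ in $\cW_\bv m$, for all short $\bv$. We must show that $e(d)$ is bounded.

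Let $\bv'$ be a rich sequence from $\Sigma$ of length $k\le k_0+4n$. Call a neutral set $I$ \emph{balanced} if both $I$ and its complement are short. We claim that the balanced $\epsilon_I$ span $F^k$. Let $S$ be neutral with $|S|\le3$. Its complement is a disjoint union of neutral sets of size at most $n$. Let $I$ be a maximal union of these sets with $|I|\le k/2$. Then $I$ and $I\cup S$ are balanced, and $\epsilon_S=\epsilon_{I\cup S}-\epsilon_I$. The claim follows.

Suppose that $\Phi^{\bv'}_j\neq0$, and let $\phi$ be its homogeneous part of lowest degree $D$. Write $\phi$ in coordinates for a basis of balanced vectors. We find a balanced $I$ such that $\phi(y+s\epsilon_I)$ contains a monomial $s^ly^\beta$ with $l\ge D/k$. Let $b$ and $c$ be the degrees of $y^\beta$ in the variables inside and outside $I$, so that $b+c=D-l$.

Substitute $(1+s)(1+y_i)$ for $1+y_i$ in $\Phi^{\bv'}_j$, for all $i\in I$. The coefficient of $y^\beta$ in the result vanishes at $s=0$ to order exactly $l$. By Lemma \ref{product}, it is a Laurent polynomial in $1+s$ with exponents between $-e(b)$ and $j+e(c)$. Hence $l\le j+e(b)+e(c)$. With $\theta=1/(k_0+4n)$, we obtain
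\[
-j\le e(b)+e(c)-\theta D,\qquad b+c\le(1-\theta)D.
\]

By \eqref{insert} there is a constant $C_1$ with the following property. If $\bv$ is short and $\Phi^\bv_j$ has a nonzero term of degree at most $d$, then some $\Phi_{j'}^{\bv\bu}$ with $j'\le j+C_1$ has a nonzero term of degree at most $d+C_1$. Therefore either $e(d)=0$, or there are $b,c,D$ with
\begin{equation}\label{rec}
e(d)\le e(b)+e(c)+C_1-\theta D,\quad D\le d+C_1,\quad b+c\le(1-\theta)D.
\end{equation}
For large $d$ we have $b+c+2\le d$. So induction gives $e(d)\le r(d+1)$ for some $r\ge C_1$. If $e(d)\le rd+O(1)$ with $r\ge0$, then \eqref{rec} gives $e(d)\le\max(r-\theta,0)d+O(1)$. After finitely many repetitions, $e(d)=O(1)$.
\end{proof}

A monomial $x^\gamma$ has \emph{type $\chi$} if $\gamma_i\equiv\chi(a_i)\bmod\Z$ for all $i$.

\begin{lemma}\label{algebraic}
$\cW_\bv(x)m$ is the expansion of a unique series in the $x_i^{1/n}$, in which every monomial has some type. The exponents of $x_i$ are bounded below by a number depending only on $m$ and $v_i$.
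\end{lemma}

\begin{proof}
First let $\bv$ be rich. Take neutral sets $I_1,\dots,I_k$ whose indicator vectors form a basis of $F^k$. Then $1+y_i=\prod_{r:\,i\in I_r}(1+s_r)$ is a formal change of coordinates. By Lemmas \ref{product} and \ref{bounded}, $\Phi_j^\bv$ is a Laurent polynomial of bounded degree in each $1+s_r$ separately, and hence in all of them. So $\Phi_j^\bv$ is a finite combination of series $(1+y)^\gamma$ with $\gamma\in\Q^k$.

By Lemma \ref{product} and linear independence, each $\gamma$ that occurs has an integral sum over every neutral set, and has total sum $j$. Hence $z^j(1+y)^\gamma=x^\gamma$ has a type. For general $\bv$, take the coefficient of $w^0$ in \eqref{insert} with $\bv\bu$ rich.

To bound the exponent of $x_1$, use \eqref{insert} with $n$ copies of the degree $-a_1$. Let $x^\gamma w^{\gamma'}$ occur in $\cW_{\bv\bu}m$. Each pair $(v_1,u_l)$ is neutral. So Lemmas \ref{product} and \ref{bounded} give $\gamma_1+\gamma'_l\ge-E$ for all $l$, where $E$ depends only on $m$ and these pairs. If the monomial contributes to the coefficient of $w^0$, then $\sum_l\gamma'_l\le C$. Then some $\gamma'_l\le C$, and $\gamma_1\ge-E-C$. On the left of \eqref{insert} that coefficient is $\prod x_i^{N_i}\cW_\bv m$. So the exponents of $x_1$ in $\cW_\bv m$ are at least $-E-C-N_1$.
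\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
By the uniqueness in Lemma \ref{algebraic}, Lemma \ref{product} becomes an identity of series,
\begin{equation}\label{mult}
\cW_{\bv\bu}(x,x')=\Delta_{\bv|\bu}(x,x')\cW_\bv(x)\cW_\bu(x').
\end{equation}
Let $M_\chi$ be the set of $m$ such that all monomials of all $\cW_\bv m$ have type $\chi$. By \eqref{mult} it is a submodule. If $\bu$ is rich, \eqref{mult} also shows that the coefficient in $\cW_\bu m$ of a monomial of type $\chi$ lies in $M_\chi$. By \eqref{insert} with $\bv$ empty, $m$ is a combination of coefficients of such $\cW_\bu m$. Hence $M=\bigoplus M_\chi$, and this decomposition is functorial.

Assume $M=M_\chi$. A \emph{state} is a family $\xi=(\xi_\bv)$, multilinear in $\bv=(v_1,\dots,v_k)$ for each $k\ge 0$, of elements of
\[
M[[x_1^{1/n},\dots,x_k^{1/n}]][x_i^{-1},(x_i-x_j)^{-1}],
\]
with the following properties.
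\begin{enumerate}
\item $\xi_\bv$ is symmetric in the pairs $(v_i,x_i)$, and does not change when an entry $\1$ is deleted.
\item $\Delta_\bv\xi_\bv$ has no poles on the diagonals, and its monomials have type $\chi$. The exponents of $x_i$ are bounded below in terms of $\xi$ and $v_i$.
\item The expansion of $\xi_\bv$ at $x_1=x_2+x_0$ is $\xi_{(Y(v_1,x_0)v_2,v_3,\dots)}$.
\end{enumerate}
Define $(Y(v,x)\xi)_\bv$ by expanding $\xi_{(\bv,v)}$ in its last variable $x$ at $0$. Then (2) gives truncation, (1) and (2) give locality, and (3) gives \eqref{assoc}. So the states form a $\chi$-twisted $V$-module.

For $m\in M$, put $\xi^m_\bv=\Delta_\bv^{-1}\cW_\bv m$ if $\bv$ is neutral, and $\xi_\bv^m=0$ otherwise. Property (2) is Lemma \ref{algebraic}. Properties (1) and (3) are inherited from the $W_\bv$. The map $m\mapsto\xi^m$ is injective, and it is $V^0$-linear by \eqref{mult}. The states in $V^a\cdot M$ are supported on sequences of total degree $-a$. So $\bigoplus_aV^a\cdot M$ is a graded $\chi$-twisted module with degree zero part $M$.

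Finally, \eqref{dot} gives $X^a=V^a\cdot X^0$ for any graded twisted module $X$. Thus $X\mapsto X^0$ is exact and faithful, and $X^0$ has type $\chi$ if $X$ is $\chi$-twisted. Let $f:X^0\to X'^0$ be a homomorphism, with $X,X'$ both $\chi$-twisted. The graph of $f$ generates a graded submodule of $X\oplus X'$ whose degree zero part is that graph. This submodule projects isomorphically onto $X$, so it is the graph of an extension of $f$.
\end{proof}

\begin{corollary}\label{current}
Let $N$ be a $V^0$-module. Every $\cY\in\cI\binom{N}{V^a\,V^b}$ has the form $\cY(\cdot,z)=f(z)Y(\cdot,z)$, where the coefficients of $f$ lie in $\Hom_{V^0}(V^{a+b},N)$.
\end{corollary}

\begin{proof}
Let $T=F\1\oplus\bigoplus_{k\geq 0}FD^{(k)}\varepsilon$ be the commutative vertex algebra in which the second summand is an ideal of square zero. Give that summand the degree $-a$. Then $V'=V\otimes T$ is strongly graded. Its degree zero part is the direct sum of $V^0$ and the spaces $D^{(k)}(V^a\otimes\varepsilon)$.

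Let $D^{(k)}(w\otimes\varepsilon)$ act on $V^b\oplus N$ by $\partial_z^{(k)}\cY(w,z)$ on $V^b$ and by zero on $N$. This is a $V'^0$-module. Indeed, the Jacobi identity for one element of $V^0$ and one of the ideal follows from that of $\cY$ by differentiation and skew symmetry. For two elements of the ideal it is trivial.

By Theorem \ref{descent}, this module is the degree zero part of a sum of graded twisted $V'$-modules. As a $V$-module, that sum is the direct sum of a shifted copy of $V$ and the extension of $N$. On it, $Y(w\otimes\varepsilon,z)=Y(\varepsilon,z)Y(w,z)$, and $Y(\varepsilon,z)$ commutes with $V$. Take for $f(z)$ the component $V^{a+b}\to N$ of $Y(\varepsilon,z)$.
\end{proof}

\section{Orbifolds $V_L^{\hat g}$ having group-like fusion}

In this section $V=V_L$ and $V^0=V_L^{\hat g}$.

\subsection{Regularity}

\begin{theorem}\label{regular}
$V^0$ is regular if and only if {\rm (i)} holds. In that case every irreducible $V^0$-module has endomorphism ring $F$ and lies in an irreducible $\hat g^i$-twisted $V$-module for some $i$. Each such twisted module has length at most $n$ over $V^0$.
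\end{theorem}

\begin{proof}
Assume (i). Since $V$ is simple, the eigenspaces of $\hat g$ make it strongly graded by $A=\Z/n\Z$. Graded twisted modules are completely reducible by Corollary \ref{twss} and Maschke's theorem. By Theorem \ref{descent}, every $V^0$-module is completely reducible and lies in a sum of twisted modules.

If $X$ is an irreducible twisted module, then $X\otimes F[A]$ is a graded twisted module with degree zero part $X$. Without its grading, it is the sum of the $n$ conjugates of $X$ by the powers of $\hat g$. So over $V^0$ the module $X$ has length at most $n$ and a finite dimensional endomorphism ring. This proves all the assertions that assume (i).

Conversely, let $V^0$ be regular. We proceed in three steps.

\emph{The determinant.} Suppose that $p>0$ divides $\det L$. Choose $\beta\in L\setminus pL$ with $(\beta|L)\subset p\Z$. Then $\beta(-1)\1$ is a nonzero central element of $V$ with a finite orbit under $\hat g$. Multiplication by the product of this orbit is an injective endomorphism of the $V^0$-module $V^0$, and its image does not contain $\1$. This is impossible, because a cyclic completely reducible module has finite length. So $\det L\ne0$ in $F$, and $V$ has no zero divisors.

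\emph{The order of $g$.} The space $J=V^0\cap(1-\hat g)V$ is an ideal of $V^0$ not containing $\1$. It annihilates any complementary submodule, so $J=0$.

Let $p>0$. On the polynomial subring of $\cS$ generated in degrees at most $d$, the isometry $g$ has a finite order $m_d$. The operator $\sum_{i<m_d}g^i$ is nonzero on this subring, by the independence of characters. If $p\mid m_d$, its values lie in $J$. Hence $p\nmid m_d$. Now $g^{m_1}$ is trivial on $L/pL$, so it is unipotent on $\cS$. Thus $m_d=m_1$ for all $d$, and $g^{m_1}=1$.

Let $p=0$. The span of the vectors $\alpha(-1)\beta(-2)\1$ is $\operatorname{End}(F\otimes L)$ with the conjugation action of $g$. So $J=0$ forces $g$ to be semisimple. The sublattice $L'$ of vectors with finite orbit is then nondegenerate, and $V^0\subset\cS\otimes F\{L'\}$. If $g$ has infinite order, choose $\lambda\in L$ orthogonal to $L'$ with $(\lambda|\lambda)\ne0$. For $r\in\Q$, the $V^0$-module $\cS\otimes F\{r\lambda+L'\}$ has conformal weights in $r^2(\lambda|\lambda)/2+\Z$. This gives infinitely many irreducible modules, a contradiction.

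In both cases $g$ has finite order $m$, and $m\ne0$ in $F$.

\emph{The order of $\hat g$.} The automorphism $\sigma=\hat g^m$ is a $g$-invariant character of $L$. If its order is finite, that order is nonzero in $F$ and we are done. Otherwise, choose a nonzero $\lambda\in L$ orthogonal to $\ker\sigma$, and $\alpha\in L$ with $(\lambda|\alpha)\ne0$. Then $g\lambda=\lambda$. For every $r\in\Q$ with denominator nonzero in $F$, the space $V_{r\lambda+L}$ is an untwisted $V^0$-module. The series
\[
w(y)=y^{(\alpha|\alpha)}\sum_{i<m}Y(\hat g^ie^\alpha,y)\,\hat g^i(e^\alpha)^{-1}
\]
lies in $V^0[[y]]$ and has constant term $m\1$. For nonzero $v\in V_{r\lambda+L}$, the coefficient of $z^0$ in $Y(w(zy),z)v$ is $(1+y)^{r(\lambda|\alpha)}$ times a nonzero Laurent polynomial in $1+y$. So every irreducible submodule determines $r(\lambda|\alpha)$ modulo $\Z$. Again there would be infinitely many irreducible modules.
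\end{proof}

\subsection{Necessity of (ii) and (iii)}
We assume (i) from now on. The first lemma follows the argument in \cite{La}.

\begin{lemma}\label{necii}
If $V^0$ has group-like fusion, then $(1-g)L^*<L$.
\end{lemma}

\begin{proof}
Suppose that $\mu=g\lambda-\lambda\notin L$ for some $\lambda\in L^*$. Choose irreducible $V^0$-submodules $M_1\subset V_{-\lambda+L}$ and $M_2\subset V_{\lambda+L}$. The modules $V_{\lambda+L}$ and $V_{g\lambda+L}$ are isomorphic over $V^0$. So the lattice intertwining operators restrict to nonzero operators from $M_1\otimes M_2$ both to $V_L$ and to $V_{\mu+L}$. By Theorem \ref{descent}, a common irreducible $V^0$-submodule of these two targets would make $V_L$ isomorphic to a conjugate of $V_{\mu+L}$. This is not the case, so $M_1$ is not a simple current.
\end{proof}

\begin{lemma}\label{vanish}
Suppose that $L_g$ is not positive definite. Let $M_1,M_2$ be irreducible $V^0$-submodules of $\hat g$-twisted $V$-modules. Then $N_{M_1M_2}^{M_3}=0$ for every irreducible $M_3$.
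\end{lemma}

\begin{proof}
The isotypic components of $g$ on $\Q\otimes L_g$ are mutually orthogonal. So there is $\alpha\in L$ with $(\alpha|\alpha)=-2c<0$ which is killed by the $d$-th cyclotomic polynomial in $g$, for some $d>1$. Put
\[
u_k=\sum_{i=0}^{n-1}\hat g^i\bigl((e^\alpha)^k\bigr)\in V^0 .
\]
Write $\ord(u,m)$ for the least exponent of $x$ in $Y(u,x)m$. On a $\hat g$-twisted module, $H_{k g^i\alpha}=0$. Also, the degree of $E^+_\beta(t)m$ in $t^{-1}$ is bounded independently of $\beta$. So \eqref{factor} gives $\ord(u_k,m)\ge ck^2-O(1)$ for every $m$ in $M_1$ or $M_2$.

Suppose that $\cY(m_1,z)m_2\ne0$, and let $m_3\in M_3$ be its lowest coefficient. For integers $r\le\ord(u_k,m_1)$, the Jacobi identity gives
\[
(x-z)^{-r}Y(u_k,x)\cY(m_1,z)m_2=(-z+x)^{-r}\cY(m_1,z)Y(u_k,x)m_2 .
\]
The lowest coefficient in $z$ on the left is $x^{-r}Y(u_k,x)m_3$. Hence
\begin{equation}\label{toobig}
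\ord(u_k,m_3)\ge\ord(u_k,m_1)+\ord(u_k,m_2)\ge2ck^2-O(1).
\end{equation}
By Theorem \ref{regular}, $M_3$ lies in an irreducible $\hat g^j$-twisted module $\cF\otimes\Omega$ for some $j$.

Suppose that $d\mid j$, and let $n\mid k$. Then $u_k=\frac nd\sum_{i<d}\hat g^i((e^\alpha)^k)$. The $i$-th term shifts the weight $\mu$ by $kg^i\alpha$, so for large $k$ these terms cannot cancel on $m_3$. By \eqref{factor}, $\ord(u_k,m_3)\le k(\mu|\alpha)$ for a weight $\mu$ occurring in $m_3$. This contradicts \eqref{toobig}.

Suppose that $d\nmid j$. Then $\pi g^i\alpha=0$ for all $i$. By \eqref{factor} and \eqref{Urel}, $Y(u_k,x)m_3$ is a nonzero scalar multiple of
\[
x^{ck^2}\sum_{i=0}^{n-1}E^-_{g^i\alpha}(t)^k\,E^+_{g^i\alpha}(t)^k\,U(\hat g^ie^\alpha)^k\,m_3 .
\]
Let $s_k$ be the constant term of the sum. The coefficients of $(E^\pm)^k$ are finite combinations of binomial coefficients $\binom kl$, and a bounded number of them contribute to $s_k$. The operators $U(\hat g^ie^\alpha)$ act invertibly on the finite dimensional spaces $\Omega_\mu$. So $(s_k)$ satisfies a linear recurrence whose characteristic roots are nonzero. As $s_0=nm_3\neq0$, infinitely many $s_k$ are nonzero. For these $k$ we have $\ord(u_k,m_3)\le ck^2$, which again contradicts \eqref{toobig}.
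\end{proof}

\subsection{Sufficiency}
First let $L$ be positive definite, and assume (i) and (ii). Lift $\hat g$ to $\C$ as in Section \ref{reduction}. We use the following published results on $V^0_\C=V_{L,\C}^{\hat g}$.

\begin{theorem}[{\cite[Section 4]{La}, \cite{EMS}}]\label{complex}
The irreducible $V^0_\C$-modules $M^a$ form a group $R$ of order $n^2\det L$ under fusion. Each irreducible $\hat g^i$-twisted $V_{L,\C}$-module is a direct sum of $n$ of them. The conformal weights define a nondegenerate quadratic form $q$ on $R$. For every isotropic subgroup $I<R$, the sum $\bigoplus_{a\in I}M^a$ is a simple self-dual $I$-graded VOA extending $V^0_\C$. It is holomorphic if $I=I^\perp$.
\end{theorem}

Take a form of an irreducible twisted module as in Proposition \ref{lift}, and intersect it with a composition series over $V^0_\C$. The quotients are forms of $n$ modules $M^a$. By Theorem \ref{regular} the reduction has length at most $n$, so these forms have irreducible reductions. Thus every $M^a$ has a form $\Lambda^a$ with irreducible reduction $\bar M^a$, and every irreducible $V^0$-module arises in this way. We take $\Lambda^0=V_{L,\cO}^{\hat g}$.

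Give $M^a$ the norm with unit ball $\Lambda^a$. By Nakayama's lemma, applied in each weight, any homogeneous vector of norm $1$ generates $\Lambda^a$. Any other form, suitably rescaled, contains $\Lambda^a$ with a nonzero induced map on reductions. This map is bijective, by irreducibility and comparison of graded dimensions. So the form is unique up to scaling, and $\bar M^a$ is well defined.

\begin{proposition}\label{form}
Let $\cH=\bigoplus_{a\in I}M^a$ be as in Theorem \ref{complex}. The $\Lambda^a$ can be rescaled so that $\bigoplus_{a\in I}\Lambda^a$ is a vertex subalgebra over $\cO$. Its reduction $\bar\cH=\bigoplus_{a\in I}\bar M^a$ is strongly graded.
\end{proposition}

\begin{proof}
The norm of a series will mean the supremum of the norms of its coefficients. Since $V^0$ has no zero divisors, $\|Y(w,z)w'\|=\|w\|\,\|w'\|$ for $w,w'\in V^0_\C$, and this supremum is attained.

For a neutral sequence $\bv$ of nonzero vectors of $\cH$, put $\|\bv\|=\|W_\bv\|\in(0,\infty]$. The factor $\Delta_{\bv|\bu}$ in \eqref{cluster} is a unit of $\cO[z^{\pm1}][[y,y']]$. Hence
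\begin{equation}\label{gauss}
\|\bv\bu\|=\|\bv\|\,\|\bu\|,
\end{equation}
and the supremum on the left is attained if and only if both suprema on the right are.

Choose $u_a\in M^a$ of lowest weight and norm $1$, with $u_0=\1$. The $D^{(k)}$ preserve $\Lambda^0$, so $\|(u_a,u_{-a})\|=\|Y(u_a,z)u_{-a}\|$. The vectors $u_{\pm a}$ are quasi-primary. So invariance of the bilinear form and skew symmetry give
\[
\bigl(w,Y(u_a,1)u_{-a}\bigr)=\pm\bigl(Y(w,-1)u_a,u_{-a}\bigr)\qquad(w\in\Lambda^0).
\]
The right side takes values in a finitely generated $\cO$-module, since only the lowest weight space of $\Lambda^a$ contributes. The bilinear form is perfect on $\Lambda^0$, by \eqref{hall} and because $n$ is a unit. Therefore $\|(u_a,u_{-a})\|$ is finite and attained.

Let $\bu$ be any neutral sequence of the vectors $u_a$. Apply \eqref{gauss} to $\bu$ and the sequence with opposite degrees. We find that $\|\bu\|$ is also finite and attained. Let $e=|I|$, and let $\bu_a$ consist of $e$ copies of $u_a$. Rescale $u_a$ and $\Lambda^a$ so that $\|\bu_a\|=1$. By \eqref{gauss}, $\|\bu\|^e$ is a product of numbers $\|\bu_a\|$, so $\|\bu\|=1$ for all $\bu$.

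Let $\cH'$ be the $\cO$-subalgebra generated by $\Lambda^0$ and the $u_a$. Its degree zero part is spanned by coefficients of series $\Delta_\bv^{-1}W_\bv$, with $\bv$ a neutral sequence of generators. By \eqref{gauss}, this part is $\Lambda^0$. Moreover $\cH'$ contains each $\Lambda^a$. So the product reduces to an element of $\cI\binom{V^0}{\bar M^a\,\bar M^{-a}}$. This element is nonzero, because the norm $\|(u_a,u_{-a})\|=1$ is attained.

Suppose that $w\in\cH'\cap M^a$ has norm greater than $1$. A multiple of $w$ of norm $1$ then reduces to a zero divisor for this intertwining operator, which is impossible. So $\cH'=\bigoplus\Lambda^a$. Finally, $\bar M^a\cdot\bar M^{-a}$ is a nonzero submodule of the irreducible module $V^0$, and so it contains $\1$.
\end{proof}

\begin{theorem}\label{definite}
Let $L$ be positive definite and assume {\rm (i)} and {\rm (ii)}. The $\bar M^a$, $a\in R$, are pairwise non-isomorphic, and $N_{\bar M^a\bar M^b}^{\bar M^c}=\delta_{a+b,c}$.
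\end{theorem}

\begin{proof}
By \cite[Corollary 1.10.2]{Ni}, there is a positive definite even lattice $K$ with discriminant form $(R,-q)$. Note that $\det K=|R|$ is nonzero in $F$. Apply Proposition \ref{form} to $L\oplus K$, the lift $\hat g\otimes1$ and the diagonal isotropic subgroup. We get a strongly graded vertex algebra
\[
\bar\cH=\bigoplus_{a\in R}\bar M^a\otimes V_{a+K}.
\]
Take matrix coefficients of its product in the second tensor factor. A suitable choice gives a nonzero element of $\cI\binom{\bar M^{a+b}}{\bar M^a\,\bar M^b}$.

Conversely, tensoring with a lattice intertwining operator for $K$ embeds $\cI\binom{\bar M^c}{\bar M^a\,\bar M^b}$ in $\cI\binom{\bar M^c\otimes V_{a+b+K}}{\bar\cH^a\ \bar\cH^b}$. By Corollary \ref{current}, the latter space has dimension at most $\dim\Hom_{V^0}(\bar M^{a+b},\bar M^c)$. So the fusion rule is $1$ if $\bar M^c\cong\bar M^{a+b}$, and $0$ otherwise.

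It remains to show that $\bar M^a\cong V^0$ only for $a=0$. Let $X$ be an irreducible twisted module containing $M^a$. If $\bar M^a\cong V^0$, then the reduction of $X$ is $V$, by Theorem \ref{descent}. So $X=V_{L,\C}$ by Corollary \ref{twss}. The components of $V$ are pairwise non-isomorphic, by Theorem \ref{descent} and $\operatorname{End}_V(V)=F$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The assertion on regularity is Theorem \ref{regular}. Conditions (ii) and (iii) are necessary by Lemmas \ref{necii} and \ref{vanish}; the modules required in Lemma \ref{vanish} exist by Proposition \ref{lift}. Now assume (i)--(iii). We reduce to Theorem \ref{definite}.

Let $K$ be even unimodular, of any signature, and let $W$ be any vertex algebra. By Corollary \ref{twss}, $M\mapsto M\otimes V_K$ is an equivalence from $W$-modules to $W\otimes V_K$-modules. It preserves fusion rules. Indeed, an intertwining operator for $W\otimes V_K$ is determined by the operators $\cY(m\otimes\1,z)$. These commute with $V_K$, and so they come from an intertwining operator for $W$.

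Let $L$ have signature $(r,s)$, and put $L_0=\{\alpha\in L^g\mid\hat ge^\alpha=e^\alpha\}$. This lattice has finite index in $L^g$, so its negative index is $s$ by (iii). An indefinite even lattice splits off a hyperbolic plane $II_{1,1}$ if its rank exceeds the number of generators of its discriminant group by at least three \cite[Corollary 1.13.5]{Ni}. So for large $m$, the lattice $L_0\oplus E_8^m$ contains $K=II_{1,1}^{\,s}$. Then $L\oplus E_8^m=L'\oplus K$ with $L'$ positive definite.

The automorphism $\hat g\otimes1$ fixes $V_K$ pointwise, and it restricts to a lift $\hat g'$ of order $n$ on $V_{L'}$. Thus
\[
V_L^{\hat g}\otimes V_{E_8^m}\cong V_{L'}^{\hat g'}\otimes V_K .
\]
The discriminant groups of $L$ and $L'$ are equivariantly isomorphic. So Theorem \ref{definite} applies to $(L',\hat g')$, and the proof is complete.
\end{proof}

\section{Lorentzian lattices and the moonshine module}

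Let $L$ have signature $(r,1)$ and let $g$ have finite order. Then $g$ preserves a negative line, on which it acts by $\pm1$. So (iii) says that $g$ preserves each of the two cones of negative vectors. For example, let $L=II_{25,1}$ and $F=\C$. Then (i) and (ii) hold for all finite order lifts of $g$ and of $-g$, but exactly one of these two isometries gives orbifolds with group-like fusion.

Our results also carry the cyclic orbifold construction over to positive characteristic.

\begin{corollary}
Let $L$ be a positive definite even unimodular lattice and $\hat g$ a lift of order $n$ over $\C$. Let $\cH=\bigoplus_{a\in I}M^a$ be a holomorphic extension of $V_{L,\C}^{\hat g}$. If $n\neq0$ in $F$, then $\cH$ has an $\cO$-form whose reduction $\bar\cH$ is regular and is its own unique irreducible module. In particular, the moonshine module has such a reduction in every characteristic.
\end{corollary}

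\begin{proof}
After conjugation we may assume that $\hat g$ is defined over $\cO$. Take the form of Proposition \ref{form}. The components of $\bar\cH$ are irreducible and pairwise non-isomorphic, and the grading is strong. So $\bar\cH$ is an irreducible module over itself.

Apply Theorem \ref{descent} to $\cH$ and to $\bar\cH$. For vectors in the forms, each $\Phi^\bv_j$ has integral coefficients. It is a finite combination of series $(1+y)^\gamma$, and these remain linearly independent after reduction. So $M^b$ and $\bar M^b$ have the same type. Since $\cH$ is holomorphic, this type is trivial exactly when $b\in I$.

Hence every graded untwisted $\bar\cH$-module is a direct sum of shifted copies of $\bar\cH$. An arbitrary module $X$ is a summand of the graded module $X\otimes F[I]$. This proves the first assertion. The moonshine module arises in this way from the Leech lattice both with $n=2$ \cite{FLM} and with $n=3$ \cite{CLS}, and one of these numbers is nonzero in $F$.
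\end{proof}

\end{document}
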